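# A short proof of the Gaussian lower bound for the Boltzmann equation without cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imbert, Mouhot and Silvestre proved that a solution of the non-cutoff Boltzmann equation with controlled mass, energy and entropy densities lies above a Gaussian. Their proof rests on an $L^\infty$ estimate, the weak Harnack inequality for kinetic integro-differential equations, and an infinite iteration of a spreading lemma. We give a short proof that uses none of these. One $L^1$ inequality for truncations yields the lower bound at bounded velocities, and one explicit barrier yields the Gaussian tail. The argument is local in time and space.

## 1. Introduction

Let $d\ge2$, $\gamma>-d$ and $s\in(0,1)$. The Boltzmann equation for $f=f(t,x,v)\ge0$ is

$$
\mathcal Tf:=\partial_tf+v\cdot\nabla_xf=\int_{\mathbb R^d}\int_{\mathbb S^{d-1}}(f'f'_*-ff_*)\,B\,d\sigma\,dv_*,\qquad B=|v-v_*|^\gamma\, b(\theta).
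$$

Here $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at

$$
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma,
$$

and $\theta$ is the angle between $\sigma$ and $v-v_*$. The integral is the limit, as $\varepsilon\to0$, of the integrals with kernel $B_\varepsilon=B\mathbf 1_{\theta>\varepsilon}$.

Since $f'f'_*$ is even in $\sigma$, we replace $b(\theta)$ as usual by $(b(\theta)+b(\pi-\theta))\mathbf 1_{\theta\le\pi/2}$. The non-cutoff assumption is that, for some $C_b\geq 1$ and $\theta_0\in(0,\pi/2]$,

$$
0\le b(\theta)\le C_b\,\theta^{1-d-2s}\,\mathbf 1_{\theta\le\pi/2},\qquad b(\theta)\ge C_b^{-1}\theta^{1-d-2s}\quad\text{for }\theta\le\theta_0. \tag{1}
$$

Solutions are classical: $f$ is differentiable in $(t,x)$ and twice differentiable in $v$, these derivatives are locally bounded, and the equation holds at every point. The local bounds are qualitative and enter no constant. They are not spelled out in [7, Definition 1.1], but the proof there also needs qualitative regularity to pass to a weak formulation; see [7, §1.6].

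**Theorem 1** (Imbert–Mouhot–Silvestre [7]). *Let $\gamma+2s\in[0,2]$. Let $f\ge0$ be a solution on $[0,T]\times\mathbb T^d\times\mathbb R^d$ such that, for all $(t,x)$,*

$$
0<m_0\le\int f\,dv\le M_0,\qquad \int f|v|^2\,dv\le E_0,\qquad \int f\log f\,dv\le H_0 .
$$

*Then $f(t,x,v)\ge a(t)e^{-\beta(t)|v|^2}$ for all $t>0$, $x$ and $v$. The constants $a(t),\beta(t)>0$ depend only on $t,d,m_0,M_0,E_0,H_0$ and the collision kernel.*

### Previous results

In the spatially homogeneous case with cut-off, Carleman [3] proved an almost Gaussian lower bound, and Pulvirenti and Wennberg [13] a Gaussian one. Mouhot [11] treated the torus. Without cut-off, his bound is weaker than Gaussian and depends on regularity norms of $f$.

The proof of Theorem 1 in [7] has three layers.

1. An a priori $L^\infty$ bound [14, 8].
2. A lower bound at bounded velocities, from the weak Harnack inequality of Imbert and Silvestre [9]. That inequality uses $H^s$ coercivity and energy estimates, the fractional Kolmogorov kernel, a De Giorgi iteration, propagation lemmas and a kinetic ink-spots covering theorem. Loher [10] later gave a quantitative proof based on trajectories, which also uses energy estimates, the Kolmogorov kernel and a covering argument.
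3. An infinite iteration of a spreading lemma, with a barrier at each step.

Henderson, Snelson and Tarfulea [6] obtain Gaussian lower bounds by barriers alone. Their constants depend on a ball on which the initial datum is bounded below, so their result does not give Theorem 1. I know of no earlier proof of Theorem 1 that avoids the first two layers.

### What is new

The contribution is a direct proof. It uses no $L^\infty$ bound, coercivity or energy estimate, fundamental solution, covering theorem or Harnack inequality. Beyond textbook analysis, it quotes only two classical changes of variables, (3) and (4) below. One inequality for truncations of $f$ (Lemma 3) drives the first two of its three steps.

- **§3.** The set where $f$ is very small has small measure. This takes finitely many collisions at fixed $(t,x)$.
- **§4.** Small measure implies a pointwise bound, by velocity averaging and a short De Giorgi recursion.
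- **§5.** A single barrier gives the whole Gaussian tail.

The proof gives a stronger, local statement at no extra cost. Write $z=(t,x)$ and $D_r=\{z\in\mathbb R^{1+d}:|z|<r,\ t\le0\}$.

**Theorem 2.** *Let $\gamma>-d$ and $s\in(0,1)$. Let $f\ge0$ be a solution on $D_3\times\mathbb R^d$ such that, for all $z\in D_3$ and $v\in\mathbb R^d$,*

$$
\int f(z,w)|v-w|^{\gamma+2s}\,dw\le\Lambda(1+|v|^2),\qquad \int_{B_{R_0}}\min(f(z,w),1)\,dw\ge m>0. \tag{2}
$$

*Then $f(0,0,v)\ge e^{-\beta_0(1+|v|^2)}$ for all $v$, where $\beta_0$ depends only on $d,\gamma,s,C_b,\theta_0,\Lambda,R_0,m$.*

**Theorem 2 implies Theorem 1.** The first bound in (2) follows from $|v-w|^{\gamma+2s}\le1+2|v|^2+2|w|^2$.

For the second, let $R_0^2=2E_0/m_0$, so that $\int_{B_{R_0}}f\ge m_0/2$. Since $f\log(1/f)\le|v|^2f+e^{-|v|^2}$, we have $\int f\log_+f\le H_0+E_0+\pi^{d/2}$. Hence $\int_{\{f>M\}}f\le m_0/4$ for some $M\ge1$ depending only on $d,m_0,E_0,H_0$. We may take $m=m_0/(4M)$.

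Given $t_0>0$ and $x_0$, put $r=\min(t_0,1)/3$ and regard $f$ as periodic in $x$. The function $rf(t_0+rt,x_0+rx,v)$ solves the equation on $D_3\times\mathbb R^d$ and satisfies (2) with $rm$ in place of $m$. Theorem 2 gives the claim. The constants do not depend on $T$ or on the period. ∎

From now on $f$ is as in Theorem 2. Positive constants $c,C$ depend only on the parameters listed there and on any radius $R$ or cut-off function $\phi$ that has been fixed. They never depend on the small parameter $\delta$. We set

$$
F_0=\min(f,1)\mathbf 1_{B_{R_0}},\qquad\text{and define } r_0 \text{ by } |B_{r_0}|=m/2 .
$$

For every $z$, the function $F_0(z,\cdot)$ then has mass at least $m/2$ outside any ball of radius $r_0$.

## 2. The truncation inequality

### Changes of variables

*Carleman's representation* ([3]; see [14, Lemma A.1]). Fix $v$ and put $w=v'_*$ and $y=v'-v$. Then $y\perp w-v$, $v_*=w+y$, $\tan(\theta/2)=|y|/|w-v|$, and

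$$
d\sigma\,dv_*=2^{d-1}|w-v|^{-1}|v-v_*|^{2-d}\,dy\,dw, \tag{3}
$$

where $dy$ is Lebesgue measure on the hyperplane $(w-v)^\perp$.

*The cancellation identity* [1, Lemma 1]. With $\nu(v)=\int f_*|v-v_*|^\gamma dv_*$,

$$
\iint(f'_*-f_*)B_\varepsilon\,d\sigma\,dv_*=c_\varepsilon\,\nu(v),\qquad c_\varepsilon=\int_{\theta>\varepsilon}\big(\cos^{-d-\gamma}(\theta/2)-1\big)\,b\,d\sigma . \tag{4}
$$

By (1), $c_\varepsilon\ge c_0>0$ for $\varepsilon\le\theta_0/2$. The function $\nu$ is locally bounded, by (2) and the continuity of $f$. We need no quantitative bound on it.

Finally, write $v,v_*=V\pm r\omega$ with $|\omega|=1$. Then $v',v'_*=V\pm r\sigma$ and

$$
dv\,dv_*\,d\sigma=2^dr^{d-1}\,dV\,dr\,d\omega\,d\sigma. \tag{5}
$$

In particular, exchanging primed and unprimed velocities preserves this measure and $B$.

### The jump operator

Following [14], define for each $(z,v)$ a measure $K$ on $\mathbb R^d$ by

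$$
\int h\,dK=\iint f'_*\,h(v'-v)\,B\,d\sigma\,dv_*=\int f(w)\int_{y\perp w-v}h(y)\,k\,dy\,dw .
$$

By (3), the density $k$ depends only on $|y|$ and $|w-v|$, so $K$ is even. For $\theta\le\pi/2$, the length $|v-v_*|$ is comparable to $|w-v|$, and $\theta$ is comparable to $|y|/|w-v|$. So (1) gives

$$
k\le C|w-v|^{\gamma+2s}|y|^{1-d-2s},\qquad k\ge c|w-v|^{\gamma+2s}|y|^{1-d-2s}\ \text{ if }\theta\le\theta_0. \tag{6}
$$

Together with (2), this yields

$$
\int\min(1,|y|^2)\,K(dy)\le C(1+|v|^2). \tag{7}
$$

Put

$$
\Delta_yh(v)=\tfrac12\big(h(v+y)+h(v-y)\big)-h(v),\qquad Lh(v)=\int\Delta_yh(v)\,K(dy).
$$

Define $L_\varepsilon$ in the same way from $B_\varepsilon$. By evenness, $L_\varepsilon h=\iint f'_*(h'-h)B_\varepsilon\,d\sigma\,dv_*$.

If $h$ is bounded below and twice differentiable at $v$, the negative part of $\Delta_yh(v)$ is $K$-integrable by (7). Hence $L_\varepsilon h(v)\to Lh(v)$ by monotone convergence. By (4), the collision integral with kernel $B_\varepsilon$ equals $L_\varepsilon f+c_\varepsilon\nu f\ge L_\varepsilon f$. Therefore

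$$
\mathcal Tf\ge Lf. \tag{8}
$$

This is all that we use of the equation.

### The inequality

For a smooth function $\psi(z,v)$, let $\|\psi\|=\sup(|\psi|+|\nabla_v\psi|+|D_v^2\psi|)$.

**Lemma 3.** *Fix $\phi\in C_c^\infty(\{|z|<3\}\times\mathbb R^d)$ with $0\le\phi\le1$. For $\delta>0$ and $\ell\ge0$, define on $D_3\times\mathbb R^d$*

$$
u=\phi-f/\delta,\qquad g=(u-\ell)_+,\qquad A=\{u>\ell\},\qquad J(z,v)=\int\big(\ell-u(z,v+y)\big)_+K(dy).
$$

*There is a constant $C_\phi$, independent of $\delta$ and $\ell$, such that for every smooth $\psi$ with $\|\psi\|<\infty$,*

$$
\text{(a)}\quad\int_AJ\,dz\,dv\le C_\phi|A|,\qquad\qquad \text{(b)}\quad\Big|\int g\,\mathcal T\psi\,dz\,dv\Big|\le C_\phi|A|\,\|\psi\| .
$$

The term $J$ is an $L^1$ version of the nonlocal "good term" of Caffarelli, Chan and Vasseur [2], whose method was applied to upper bounds for the Boltzmann equation in [12].

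*Proof.* Note that $0\le g\le\mathbf 1_A$ and $A\subset\operatorname{supp}\phi$. By (7) and (8),

$$
\mathcal Tu-Lu\le\mathcal T\phi-L\phi\le C\qquad\text{on }A.
$$

Since $u-\ell=g-(\ell-u)_+$, we have $Lu=Lg-J$ on $A$. Thus

$$
\mathcal Tg+J\le Lg+C\qquad\text{on }A. \tag{9}
$$

Let $\|\psi\|\le1$ and $\Psi=N+\psi$, with a constant $N\ge2$ to be chosen. Exchanging primed and unprimed velocities and using (4), we get

$$
\int\Psi\,L_\varepsilon g\,dv=\iiint g\,(f_*\Psi'-f'_*\Psi)B_\varepsilon=\int g\,\Big(\iint f_*(\psi'-\psi)B_\varepsilon\,d\sigma\,dv_*-c_\varepsilon\nu\Psi\Big)dv .
$$

Fix $v,v_*$ and $\theta$, and average over the remaining directions of $\sigma$. The vector $v'-v$ has length $|v-v_*|\sin(\theta/2)$ and mean $(v_*-v)\sin^2(\theta/2)$. By Taylor's formula, the mean of $\psi'-\psi$ is at most $C\min\big(1,(1+|v-v_*|)^2\theta^2\big)$. Integrating against $\theta^{-1-2s}d\theta$ and using (2), we find on $A$

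$$
\iint f_*(\psi'-\psi)B_\varepsilon\,d\sigma\,dv_*\le C\int f_*|v-v_*|^\gamma\big(1+|v-v_*|^{2s}\big)dv_*\le C_1(\nu+1).
$$

Choose $N=2+C_1/c_0$. Then $c_\varepsilon\nu\Psi\ge C_1\nu$, so the uncontrolled quantity $\nu$ drops out:

$$
\int\Psi L_\varepsilon g\,dz\,dv\le C_1|A|.
$$

Outside $A$ we have $L_\varepsilon g\ge0$. On $A$ we have $\Delta_yg\ge\max(\Delta_yu,-1)$. Since $D_v^2u$ is locally bounded, (7) shows that $L_\varepsilon g$ is bounded below on $A$, uniformly in $\varepsilon$. Fatou's lemma gives $\int_A\Psi Lg\le C_1|A|$.

The function $g$ is Lipschitz, and $\mathcal Tg=0$ a.e. outside $A$. Integration by parts produces only a nonnegative boundary term at $t=0$, so $\int_A\Psi\,\mathcal Tg\ge-\int g\,\mathcal T\psi$. Multiplying (9) by $\Psi\in[1,N+1]$ and integrating over $A$, we obtain

$$
\int_AJ-\int g\,\mathcal T\psi\le C_\phi|A| .
$$

Taking $\psi=0$ gives (a). Dropping $J\ge0$ and using $\pm\psi$ gives (b). ∎

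## 3. The set where $f$ is small has small measure

Starting from $F_0$, define for each $z$

$$
F_{n+1}(v)=\iint F_n(v')F_n(v'_*)\,d\sigma\,dv_* .
$$

By conservation of energy and induction, $F_n\le C_n$ and $F_n$ vanishes for $|v|\ge2^{n/2}R_0$.

We first show that some $F_n$ is bounded below on any given ball. This is the geometric idea of Pulvirenti and Wennberg [13] and Carleman [3]. We then show that $F_n$ puts little mass where $f$ is small.

**Lemma 4.** *For every $R$ there are $n$ and $c>0$, depending only on $d,m,R_0,R$, such that for every $z$ we have $F_n\ge c$ a.e. in $B_R$.*

*Proof. A first ball.* By (5), the measure $F_1\,dv$ is the superposition, with weight $F_0(v)F_0(v_*)\,dv\,dv_*$, of the images of $d\sigma$ under $\sigma\mapsto V+r\sigma$. The pairs with $r\ge r_0/2$ have total weight at least $m^2/2$. Cover $B_{R_0}$ by a fixed finite family of balls of radius $r_0/8$. One of them, $U$, contains the midpoints $V$ of a set of these pairs of weight at least $c$.

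Fix a unit vector $\omega$. For each of the selected pairs, the image of $d\sigma$ under $\sigma\mapsto\omega\cdot(V+r\sigma)$ has density

$$
p\mapsto|\mathbb S^{d-2}|\,r^{-1}\big(1-(p-\omega\cdot V)^2/r^2\big)^{(d-3)/2}\qquad(|p-\omega\cdot V|<r).
$$

This is at least $c$ for $p\in\omega\cdot U$, because then $|p-\omega\cdot V|\le r_0/4\le r/2$, and $r\le R_0$. Hence

$$
\int_{y\perp\omega}F_1(v+y)\,dy\ge c\qquad\text{for a.e. }(v,\omega)\in U\times\mathbb S^{d-1}.
$$

The Jacobian in (3) is bounded below when all velocities are bounded. So, for a.e. $v\in U$,

$$
F_2(v)\ge c\int F_1(w)\int_{y\perp w-v}F_1(v+y)\,dy\,dw\ge c\int F_1\ge c .
$$

*Enlarging the ball.* Let $|v|\le6/5$ and $|\sigma\cdot v|\le|v|/10$. If $v_*=0$, then $|v'|^2$ and $|v'_*|^2$ are at most $0.55|v|^2<0.9^2$. Both $v'$ and $v'_*$ are $1$-Lipschitz in $v_*$, so they lie in $B_1$ whenever $|v_*|<1/10$.

After translation and dilation, this shows that a lower bound for $F_n$ on a ball gives one for $F_{n+1}$ on the concentric ball $6/5$ times as large. A bounded number of such steps from $U$ covers $B_R$. ∎

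In the rest of this section, $o(1)$ denotes a quantity that tends to $0$ as $\delta\to0$, uniformly over all $f$ satisfying the hypotheses of Theorem 2.

**Proposition 5.** *For every $R$, we have $\big|\{f<\delta\}\cap(D_2\times B_R)\big|=o(1)$.*

*Proof.* Fix any $R_1>0$. Let $\mu$ be the measure $dz\,dv\,dv_*\,d\sigma$, restricted to $z\in D_2$ and $|v|^2+|v_*|^2<R_1^2$. In the coordinates (5), these restrictions do not involve $\omega$ or $\sigma$. Put

$$
\underline f(\omega)=\min\big(f(z,V+r\omega),f(z,V-r\omega)\big),
$$

so that $\underline f(\omega)=\min(f,f_*)$ and $\underline f(\sigma)=\min(f',f'_*)$.

*Step 1: few collisions lead from large values to a small one.* Let $\delta\le1/2$. Apply Lemma 3(a) with $\ell=0$, with $\delta^3$ in place of $\delta$, and with $\phi=1$ on $D_2\times B_{R_1}$. The points of $D_2\times B_{R_1}$ where $f<\delta^3$ belong to $A$. Moreover

$$
J\ge\iint f'_*\,(f'/\delta^3-1)_+B\,d\sigma\,dv_*\ge\frac1{2\delta}\iint\mathbf 1_{\{\underline f(\sigma)\ge\delta\}}B\,d\sigma\,dv_* .
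$$

So the integral of $B\,d\mu$ over $\{\underline f(\sigma)\ge\delta,\ f<\delta^3\}$ is at most $C\delta$. The symmetry $(\omega,\sigma)\mapsto(-\omega,-\sigma)$ gives the same bound with $f_*$ in place of $f$. Since $B\ge c|v-v_*|^\gamma$ for $\theta\le\theta_0$,

$$
\mu\{\underline f(\sigma)\ge\delta,\ \underline f(\omega)<\delta^3,\ \theta\le\theta_0\}\le C\delta^{1/2}+\mu\{|v-v_*|^\gamma<\delta^{1/2}\}=o(1). \tag{10}
$$

*Step 2: all angles.* Fix an integer $j\ge\pi/\theta_0$ and put $P=3^j$. Divide the shortest arc from $\sigma$ to $\omega$ into equal parts by points $\sigma=\sigma_0,\dots,\sigma_j=\omega$. If $\underline f(\sigma)\ge\delta$ and $\underline f(\omega)<\delta^P$, then for some $i<j$,

$$
\underline f(\sigma_i)\ge\delta^{3^i}\quad\text{and}\quad\underline f(\sigma_{i+1})<\delta^{3^{i+1}}.
$$

The image of $d\sigma\,d\omega$ under $(\sigma,\omega)\mapsto(\sigma_i,\sigma_{i+1})$ is $O(d)$-invariant, so it is determined by the distribution of the angle. The map turns the angular density $\sin^{d-2}\theta$ into $j\sin^{d-2}(j\theta)\mathbf 1_{\theta\le\pi/j}$. As $\sin(j\theta)\le j\sin\theta$, the image is at most $j^{d-1}\mathbf 1_{\theta\le\theta_0}\,d\sigma\,d\omega$. Applying (10) for each $i$ gives

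$$
\mu\{f'\ge\delta,\ f'_*\ge\delta,\ f<\delta^P\}=o(1). \tag{11}
$$

*Step 3: induction.* Let

$$
I_n(\delta)=\int_{D_2}\int F_n\,\mathbf 1_{\{f<\delta\}}\,dv\,dz .
$$

Since $F_0\le f\mathbf 1_{B_{R_0}}$, we have $I_0(\delta)\le C\delta$. With $R_1=2^{(n+1)/2}R_0$,

$$
I_{n+1}(\delta^P)=\int F_n(v')F_n(v'_*)\,\mathbf 1_{\{f<\delta^P\}}\,d\mu\le o(1)+C_nI_n(\delta).
$$

Here the first term bounds the part where $f',f'_*\ge\delta$, by (11). The second bounds the part where $f'<\delta$ or $f'_*<\delta$, after exchanging primed and unprimed velocities. Hence $I_n(\delta)=o(1)$ for every fixed $n$, and Lemma 4 finishes the proof. ∎

## 4. From small measure to a pointwise bound

We need two facts. The first says that jumps leave a small set of velocities at a high rate. It is an averaged form of the nondegeneracy of $K$ found in [14].

**Lemma 6.** *Let $|v|\le R$, and let $S\subset\mathbb R^d$ be a Borel set with $|S|\le\eta$, where $0<\eta\le c$. Then*

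$$
K\{y:v+y\notin S\}\ge c\,\eta^{-2s/d}.
$$

*Proof.* Let $W=B_{R_0}\setminus B_{r_0}(v)$, so that $\int_WF_0\ge m/2$. For $w\in W$ and $|y|<r\le r_0\tan(\theta_0/2)$, (6) gives $k\ge c\,r^{-d-2s}|y|$. Therefore

$$
\begin{aligned}
K\{y:v+y\notin S\}&\ge c\,r^{-d-2s}\int_WF_0(w)\int_{y\perp w-v,\ |y|<r}|y|\,\big(1-\mathbf 1_S(v+y)\big)\,dy\,dw\\
&\ge c\,r^{-d-2s}\big(r^d-C|S|\big).
\end{aligned}
$$

For the subtracted term we used $F_0\le1$, polar coordinates for $w-v$, and the identity

$$
\int_{\mathbb S^{d-1}}\int_{y\perp\omega}|y|\,h(y)\,dy\,d\omega=|\mathbb S^{d-2}|\int_{\mathbb R^d}h .
$$

(Both sides are rotation invariant, and they agree on radial $h$.) Now take $r^d=2C\eta$. ∎

The second fact is a velocity averaging lemma of a classical type [5, 4]. Any gain of integrability will do, so a short proof is available.

**Lemma 7.** *There is $p=p(d)>2$ with the following property. Let $0\le g\le1$ have compact support in $\mathbb R^{1+d}\times B_R$. Suppose that $\int g\le a$ and that $|\int g\,\mathcal T\psi|\le a\|\psi\|$ for all smooth $\psi$ with $\|\psi\|<\infty$. Then $\rho=\int g\,dv$ satisfies $\|\rho\|_{L^p}^2\le Ca$.*

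*Proof.* Clearly $\rho\le C$ and $\|g\|_2^2+\|\rho\|_2^2\le Ca$. Let $\xi=(\xi_0,\xi')$ be the Fourier variable dual to $z$. Fix an even function $0\le\chi\in C_c^\infty(\mathbb R^{1+d}\setminus\{0\})$ equal to $1$ for $1\le|\xi|\le2$.

For $\lambda\ge1$, define $h$ by $\hat h(\xi)=\chi(\xi/\lambda)\hat\rho(\xi)$. It is the convolution of $\rho$ with a rescaled Schwartz function, so $\|h\|_2^2\le Ca$ and $\|D^ih\|_\infty\le C_i\lambda^i$. Set $\tau=\lambda^{5/7}$ and

$$
\psi(t,x,v)=\int_0^\infty e^{-\tau r}\,h(t+r,x+rv)\,dr .
$$

Then $h=\tau\psi-\mathcal T\psi$ and $\|\psi\|\le C\lambda^2\tau^{-3}=C\lambda^{-1/7}$.

Also $\hat\psi=\hat h/(\tau-i(\xi_0+v\cdot\xi'))$, and

$$
\int_{B_R}\frac{\tau^2\,dv}{\tau^2+(\xi_0+v\cdot\xi')^2}\le\frac{C\tau}{|\xi|}.
$$

Indeed, if $|\xi_0|\le2R|\xi'|$ we integrate first in the direction of $\xi'$, and otherwise $|\xi_0+v\cdot\xi'|\ge c|\xi|$. By Plancherel's theorem,

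$$
\|\tau\psi\|^2_{L^2(\mathbb R^{1+d}\times B_R)}\le Ca\tau/\lambda=Ca\lambda^{-2/7}.
$$

The Cauchy–Schwarz inequality and the hypothesis now give

$$
\int_{\lambda\le|\xi|\le2\lambda}|\hat\rho|^2\,d\xi\le\int\rho h\,dz=\int g\,\tau\psi-\int g\,\mathcal T\psi\le Ca\lambda^{-1/7}.
$$

Since $2/15<1/7$, summing over dyadic $\lambda$ yields $\|\rho\|^2_{H^{1/15}}\le Ca$. The Sobolev embedding in $\mathbb R^{1+d}$ concludes the proof. ∎

We combine these facts in a De Giorgi recursion. The idea of letting averaging replace the energy estimate in such a recursion appears in Silvestre's work on scalar conservation laws [15].

**Proposition 8.** *For every $R$ there is $c_R>0$ such that $f\ge c_R$ on $D_1\times B_R$.*

*Proof.* In Lemma 3, take $\phi$ equal to $1$ on $D_1\times B_R$ and supported in $\{|z|<2\}\times B_{2R}$. With $u=\phi-f/\delta$, put

$$
\ell_n=\tfrac12-2^{-n-1},\qquad A_n=\{u>\ell_n\},\qquad\rho_n(z)=\int(u-\ell_n)_+\,dv .
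$$

Extend $(u-\ell_n)_+$ by zero outside $D_3\times\mathbb R^d$. Lemmas 3(b) and 7 give $\|\rho_n\|_p^2\le C|A_n|$.

Fix $n$. Let $h=2^{-n-3}$, so that $\ell_{n+1}=\ell_n+2h$. Let $\eta=c_1h^{d/(2s)}$, with $c_1$ a small constant, and let $E=\{z:\rho_n(z)>h\eta\}$.

If $z\notin E$, the set $S=\{v:u(z,v)>\ell_n+h\}$ has measure at most $\eta$, and $\ell_{n+1}-u\ge h$ outside $S$. By Lemma 6, the function $J$ at level $\ell_{n+1}$ satisfies

$$
J(z,v)\ge c\,h\,\eta^{-2s/d}=c\,c_1^{-2s/d}\ge2C_\phi\qquad(z\notin E,\ |v|\le2R),
$$

once $c_1$ is small enough. By Lemma 3(a), the points with $z\notin E$ therefore make up at most half of $A_{n+1}$. Chebyshev's inequality gives

$$
|A_{n+1}|\le2|B_{2R}|\,|E|\le C(h\eta)^{-p}|A_n|^{p/2}\le C_2^{\,n+1}|A_n|^{1+\alpha},
$$

where $\alpha=p/2-1>0$ and $C_2>1$ is independent of $n$ and $\delta$.

Since $A_0\subset\{f<\delta\}\cap(D_2\times B_{2R})$, Proposition 5 lets us fix $\delta$, independently of $f$, so that $|A_0|^\alpha\le C_2^{-1-1/\alpha}$. By induction, $|A_n|\le C_2^{-n/\alpha}|A_0|\to0$. Thus $u\le1/2$ a.e., and everywhere by continuity. Hence $f\ge\delta/2$ on $D_1\times B_R$. ∎

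## 5. The Gaussian tail: proof of Theorem 2

A Gaussian balances the gain and loss terms exactly. We add a multiple of $|v|$ to its exponent, which makes the gain term exponentially larger at high velocities.

Define $\kappa\in(0,1)$ by $1+2\kappa=\cos(\theta_0/4)+\sin(\theta_0/4)$, and let $R=6/\kappa$. For $\beta_0\ge1$, set

$$
\Phi(z,v)=e^{-\beta(z)q(v)},\qquad\beta(z)=\frac{\beta_0}{1-|z|^2},\qquad q(v)=|v|^2-|v|+1\ge\tfrac34 .
$$

We claim that $f\ge\Phi$ on $D_1\times\mathbb R^d$ if $\beta_0$ is large. At $z=0$ this proves Theorem 2. The constants below do not depend on $\beta_0$.

Take $\beta_0$ so large that $e^{-3\beta_0/4}\le c_R$. By Proposition 8, $\Phi\le f$ for $|v|<R$. Also $\Phi\to0$ uniformly as $|z|\to1$ or $|v|\to\infty$. So if the claim fails, $\Phi-f$ attains a positive maximum at some $(z,v)$ with $z\in D_1$ and $|v|\ge R$.

Fix this point and write $\Phi=\Phi(z,v)$ and $\beta=\beta(z)$. At the maximum, $\nabla_x(\Phi-f)=0$, $\partial_t(\Phi-f)\ge0$, and $\Delta_yf\ge\Delta_y\Phi$ for all $y$. By (8) and the bound $|\mathcal T\beta|\le2(1+|v|)\beta^2$,

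$$
L\Phi\le Lf\le\mathcal Tf\le\mathcal T\Phi\le C\beta^2|v|^3\,\Phi . \tag{12}
$$

The maximum value is at most $\Phi$, so we also have

$$
f(z,w)\ge\Phi(z,w)-\Phi\qquad\text{for all }w. \tag{13}
$$

*No jump loses much.* Since $q(v+y)+q(v-y)\le2q(v)+2|y|^2$, the arithmetic–geometric mean inequality gives

$$
\Delta_y\Phi\ge(e^{-\beta|y|^2}-1)\,\Phi\ge-\beta\min(1,|y|^2)\,\Phi . \tag{14}
$$

*Some jumps gain a lot.* Let $G$ be the set of $(v_*,\sigma)$ with $|v_*|\le1$ and $\theta_0/2\le\theta\le\theta_0$. We have $|v'-v_*|=|v-v_*|\cos(\theta/2)$ and $|v'_*-v_*|=|v-v_*|\sin(\theta/2)$. So on $G$,

$$
|v'|+|v'_*|\ge(1+2\kappa)|v|-4,\qquad|v'|^2+|v'_*|^2\le|v|^2+1 .
$$

It follows that $q(v')+q(v'_*)-q(v)\le6-2\kappa|v|\le-\kappa|v|$, that is,

$$
\Phi'\,\Phi'_*\ge e^{\kappa\beta|v|}\,\Phi\qquad\text{on }G.
$$

Both factors on the left are at most $1$, so each is at least $e^{\kappa\beta|v|}\Phi\ge4\Phi$. By (13), $f'_*\ge\Phi'_*/2$ on $G$. Also $\Delta_{v'-v}\Phi\ge\Phi'/2-\Phi\ge\Phi'/4$ on $G$.

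We use these bounds on $G$, and (14) with (7) on its complement:

$$
L\Phi=\iint f'_*\,\Delta_{v'-v}\Phi\;B\,d\sigma\,dv_*\ge\big(c\,|v|^\gamma e^{\kappa\beta|v|}-C\beta|v|^2\big)\,\Phi .
$$

Comparing with (12), and using $\gamma>-d$ and $\beta,|v|\ge1$, we obtain

$$
e^{\kappa\beta|v|}\le C\,(\beta|v|)^{d+3}.
$$

Since $\beta|v|\ge\beta_0$, this is impossible when $\beta_0$ is large enough. This proves Theorem 2, and with it Theorem 1. ∎
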